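\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\newcommand{\dl}{\,\mathrm{d}\lambda}

\begin{document}

\title{Log-Hyperconvexity Index and Bergman Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimate $d_B(z_0,z)\gtrsim\log\log|\log\delta(z)|$
for the Bergman distance of a bounded domain $\Omega\subset\mathbb C^n$ with
log-hyperconvexity index $\alpha_l(\Omega)>0$. The proof needs neither boundary
estimates for the Bergman kernel nor capacities. We also show that the hypothesis
cannot be imposed only locally, as it is in the original statement of Chen and Zheng.
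\end{abstract}

\maketitle

\section{Introduction}

A bounded domain $\Omega\subset\mathbb C^n$ is hyperconvex when it carries a
continuous negative plurisubharmonic (psh) function $\rho$ that tends to zero at the
boundary. B\l ocki--Pflug \cite{BP} and Herbort \cite{Herbort} proved that such a
domain is complete for the Bergman distance $d_B$. To get a rate of growth for $d_B$,
one compares $\rho$ with the boundary distance $\delta=\delta_\Omega$. Under two-sided
power bounds on $-\rho$, Diederich--Ohsawa \cite{DO} obtained the rate
$\log|\log\delta|$. B\l ocki \cite{Blocki05} reached $|\log\delta|/\log|\log\delta|$
when $-\rho\asymp\delta^\alpha$, and Chen \cite{Chen17} showed that
$-\rho\lesssim\delta^\alpha$ is enough for this. Chen and Zheng \cite{CZ} measured
slower decay as follows.

\begin{definition}
The log-hyperconvexity index $\alpha_l(\Omega)$ is the supremum of all $\alpha\ge0$
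for which some continuous negative psh function $\rho$ on $\Omega$ satisfies
$-\rho\lesssim(-\log\delta)^{-\alpha}$ near $\partial\Omega$.
\end{definition}

The purpose of this note is to give a simple proof of the next result.

\begin{theorem}\label{th:main}
Let $\Omega\subset\mathbb C^n$ be a bounded domain with $\alpha_l(\Omega)>0$, and fix
$z_0\in\Omega$. Then
\begin{equation}\label{eq:main}
d_B(z_0,z)\gtrsim\log\log|\log\delta(z)|
\end{equation}
whenever $\delta(z)$ is small enough.
\end{theorem}

Chen and Zheng proved this for
$\alpha_l(\Omega)>\alpha_n:=\frac{n-1+\sqrt{(n-1)(n+3)}}{2}$, by confining the
sublevel set $A_w=\{g_w<-1\}$ of the pluricomplex Green function between two level sets
of a psh exhaustion. The restriction was removed by Chen and Xiong \cite{CX}, whose
theorem allows any rate of decay. Theorem \ref{th:main} in the stated generality is
therefore theirs, and their proof is the closest to ours. It combines the classical
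inequalities \eqref{eq:K}--\eqref{eq:B} below and a one-sided inclusion for $A_w$ with
two further substantial results: the $L^2$ boundary estimate for the Bergman kernel
from \cite[Proposition 2.1]{Chen17}, and the volume--capacity inequality of
\cite{ACKPZ}.

We need neither of these results. Let $k_w$ be the normalized Bergman kernel. In place
of the volume--capacity inequality, one explicit test function shows that, away from the
boundary, $A_w$ fills only a small \emph{proportion} of each small ball. By the mean
value inequality, $|k_w|^2$ then has little mass on this part of $A_w$. The boundary
estimate becomes unnecessary because we never show that two kernels are nearly
orthogonal. It suffices that $|k_w|^2$ puts a fixed amount of mass on each of many
disjoint shells as $w$ runs along a curve, since $w\mapsto|k_w|^2\in L^1$ is Lipschitz
for $d_B$.

One point about the statement needs care. The abstract of \cite{CZ} and the argument
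given there concern the index of $\Omega$ itself, as in Theorem \ref{th:main}. But
\cite[Theorem 1.1]{CZ} is formulated for bounded pseudoconvex domains under the local
hypothesis that each boundary point has a neighborhood $D$ with
$\alpha_l(\Omega\cap D)>\alpha_n$, and is reduced to the global case by an appeal to
the localization of the Bergman metric. Localization does give the following.

\begin{corollary}\label{cor:local}
Let $\Omega\subset\mathbb C^n$ be a bounded pseudoconvex domain, and let
$D'\Subset D$ be open sets such that $\Omega\cap D$ is a domain with
$\alpha_l(\Omega\cap D)>0$. Fix $z_0\in\Omega\cap D'$. If $\delta(z)$ is small enough,
then every curve in $\Omega\cap D'$ from $z_0$ to $z$ has length
$\gtrsim\log\log|\log\delta(z)|$ in the Bergman metric of $\Omega$.
\end{corollary}

It says nothing, however, about curves that approach the boundary in one neighborhood
and then pass to another. In fact \emph{the local formulation is false in every
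dimension}, so that no proof of it can be given.

\begin{theorem}\label{th:example}
For every $n\ge1$ there are a bounded pseudoconvex domain $\Omega\subset\mathbb C^n$
and open sets $D_1,D_2$ with $D_1\cup D_2=\mathbb C^n$ such that:

$(1)$ $\Omega\cap D_i$ is a domain with $\alpha_l(\Omega\cap D_i)=\infty$ for $i=1,2$;

$(2)$ $d_B(z_0,a_k)=o(\log\log|\log\delta(a_k)|)$ for some $z_0\in\Omega$ and some
sequence $a_k\to\partial\Omega$.
\end{theorem}

\begin{remark}
The application to H\"older domains in \cite[Corollary 1.2]{CZ} remains valid. Yu
\cite{Yu} showed that $\alpha_l(\Omega)>0$ for every bounded pseudoconvex domain with
H\"older boundary, so Theorem \ref{th:main} applies for every H\"older exponent.
\end{remark}

The proof of Theorem \ref{th:main} in Section 2 is independent of Section 3.

\section{The proof of Theorem \ref{th:main}}

Let $K$ be the Bergman kernel of $\Omega$, so that the Bergman metric is the complex
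Hessian of $\log K(z,z)$. Put $k_w=K(\cdot,w)/\sqrt{K(w,w)}$, a unit vector in
$L^2(\Omega)$. The Green function $g_w$ is the largest negative psh function on
$\Omega$ with $g_w\le\log|\cdot-w|+O(1)$ near $w$, and $A_w=\{g_w<-1\}$. We write
$\lambda$ for Lebesgue measure and $dd^c=\frac i\pi\partial\bar\partial$.

We quote three facts. They hold on every bounded hyperconvex domain, involve no rate of
decay, and already underlie the proof of Bergman completeness in \cite{BP,Herbort}.
The first comes from Kobayashi's embedding \cite{Kobayashi} (see also \cite{Blocki05}):
\begin{equation}\label{eq:K}
d_B(z,w)\ge\arccos|\langle k_z,k_w\rangle|.
\end{equation}
The second is a consequence of H\"ormander's estimate \cite{Chen99,Herbort}: there is
$c_0>0$ such that $\int_{A_w}|f|^2\dl\ge c_0|f(w)|^2/K(w,w)$ for all $w\in\Omega$ and
all holomorphic $f\in L^2(\Omega)$. In particular,
\begin{equation}\label{eq:H}
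\int_{A_w}|k_w|^2\dl\ge c_0.
\end{equation}
The third is B\l ocki's integration by parts inequality \cite{Blocki93}, applied to
$g_w$, whose Monge--Amp\`ere measure is the unit mass at $w$ \cite{Demailly}: every
bounded continuous negative psh function $u$ on $\Omega$ satisfies
\begin{equation}\label{eq:B}
\int_\Omega|g_w|^n(dd^cu)^n\le n!\,\|u\|_\infty^{n-1}\,|u(w)|.
\end{equation}

After a dilation we may assume that $\operatorname{diam}\Omega\le e^{-2}$. Fix an
integer $N\ge1$ with $1/N<\alpha_l(\Omega)$, and set
$$
\omega(r)=(-\log r)^{-1/N}\quad(0<r<1),\qquad\omega(0)=0.
$$
This function is increasing, and it is concave, hence subadditive, on $[0,e^{-2}]$.
Multiplying by a small constant, we get a function $\rho\in C(\overline\Omega)$ that
vanishes on $\partial\Omega$, is psh in $\Omega$, and satisfies
$0<-\rho<\omega(\delta)$ there.

The first two lemmas are preparatory. Lemma \ref{lm:modulus} is a form of Walsh's
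translation argument \cite{Walsh}, and the barrier in Lemma \ref{lm:barrier} is the
usual one (compare \cite{Chen17,CZ,CX}).

\begin{lemma}\label{lm:modulus}
There is a function $\varrho$ on $\overline\Omega$, negative and psh in $\Omega$ and
zero on $\partial\Omega$, such that $|\varrho(z)-\varrho(z')|\le\omega(|z-z'|)$ for all
$z,z'\in\overline\Omega$. In particular, $-\varrho\le\omega(\delta)$.
\end{lemma}

\begin{proof}
Put $\varrho(z)=\max_{\zeta\in\overline\Omega}\{\rho(\zeta)-\omega(|z-\zeta|)\}$. Then
$\rho\le\varrho\le0$, and subadditivity gives the modulus of continuity. For
$z\in\Omega$ the maximum is attained at some $\zeta\in\Omega$, because boundary points
contribute at most $-\omega(\delta(z))<\rho(z)$. Hence $\varrho(z)<0$, and
$$
\varrho(z+h)\ge\rho(\zeta+h)-\omega(|z-\zeta|)
$$
for small $h$, with equality at $h=0$. The right side is psh in $h$, so $\varrho$ has
the sub-mean value property on small circles about $z$ in every complex line.
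\end{proof}

\begin{lemma}\label{lm:barrier}
If $\varrho(w)=-2t$ with $0<t<1$, then $A_w\subset\{-\varrho>t^{N+1}\}$.
\end{lemma}

\begin{proof}
Let $r=\exp(-t^{-N})$, so that $\omega(r)=t$. By Lemma \ref{lm:modulus}, the closed
ball $\overline B(w,r)$ lies in $\Omega$ and $\varrho\le-t$ on it. This gives the claim
inside the ball, and shows that $t^{-N-1}\varrho\le\log r$ on its boundary. Hence the
function equal to $\log|z-w|$ in the ball and to
$\max\{\log|z-w|,\,t^{-N-1}\varrho(z)\}$ outside is negative and psh. It follows that
$g_w\ge t^{-N-1}\varrho$ outside the ball, which gives the claim there.
\end{proof}

The next lemma is the main step. Truncating a test function in \eqref{eq:B} by a
multiple of $\varrho$ is done also in \cite{CX}, and the final averaging is the familiar
argument for Carleson measures on Bergman spaces (compare \cite{Hastings}).

\begin{lemma}\label{lm:mass}
For $w\in\Omega$ and $0<s<1$, the set $E=A_w\cap\{-\varrho>s\}$ satisfies
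$$
\int_E|k_w|^2\dl\le C_n\,s^{-nN-1}|\varrho(w)|,\qquad C_n=2^{n+1}n!.
$$
\end{lemma}

\begin{proof}
Let $r=\exp(-s^{-N})$, and let $V=\pi^nr^{2n}/n!$ be the volume of a ball of radius
$r$. For $\zeta\in\Omega$ consider the continuous negative psh function
$$
u(z)=\max\left\{\log(|z-\zeta|^2+r^2),\ 2s^{-N-1}\varrho(z)\right\}.
$$
The first entry is at least $-2s^{-N}$. Thus $\|u\|_\infty\le2s^{-N}$, and $u$ equals
the first entry on the open set $\{-\varrho>s\}$. On $E\cap B(\zeta,r)$ we therefore
have $|g_w|>1$ and
$$
(dd^cu)^n=\frac{2^nn!}{\pi^n}\,\frac{r^2\dl}{(|z-\zeta|^2+r^2)^{n+1}}
\ge\frac{\mathrm d\lambda}{2V}.
$$
Since $|u(w)|\le2s^{-N-1}|\varrho(w)|$, inequality \eqref{eq:B} yields
\begin{equation}\label{eq:density}
\frac{\lambda(E\cap B(\zeta,r))}{V}\le2\int_\Omega|g_w|^n(dd^cu)^n
\le C_n\,s^{-nN-1}|\varrho(w)|.
\end{equation}
For $z\in E$ we have $\omega(\delta(z))>s=\omega(r)$, so $B(z,r)\subset\Omega$. By the
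mean value inequality and Fubini's theorem,
$$
\int_E|k_w|^2\dl
\le\int_E\frac1V\int_{B(z,r)}|k_w(\zeta)|^2\dl(\zeta)\dl(z)
=\int_\Omega|k_w(\zeta)|^2\,\frac{\lambda(E\cap B(\zeta,r))}{V}\dl(\zeta).
$$
Now use \eqref{eq:density} and $\|k_w\|_2=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $M=nN+2$. Fix $s_1\in(0,1)$ with $4C_ns_1\le c_0$ and $2s_1^M<-\varrho(z_0)$, and
define
$$
s_{j+1}=s_j^{M^2},\qquad S_j=\{s_{j+1}<-\varrho\le s_j\}\qquad(j\ge1).
$$
The shells $S_j$ are disjoint. Suppose that $-\varrho(w)=2s_j^M$. As $N+1\le M$,
Lemma \ref{lm:barrier} gives $A_w\subset\{-\varrho>s_{j+1}\}$. By Lemma \ref{lm:mass},
the integral of $|k_w|^2$ over $A_w\cap\{-\varrho>s_j\}$ is at most
$2C_ns_j\le c_0/2$. So \eqref{eq:H} implies
\begin{equation}\label{eq:shell}
\int_{S_j}|k_w|^2\dl\ge\frac{c_0}2\qquad\text{whenever }-\varrho(w)=2s_j^M.
\end{equation}
Next, the Schwarz inequality and \eqref{eq:K} give, for all $w,w'\in\Omega$,
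\begin{equation}\label{eq:lip}
\left\||k_w|^2-|k_{w'}|^2\right\|_1\le2\left\||k_w|-|k_{w'}|\right\|_2
\le2\sqrt{2-2|\langle k_w,k_{w'}\rangle|}\le2d_B(w,w').
\end{equation}

For $z$ near $\partial\Omega$, let $m$ be the largest integer with
$2s_m^M\ge-\varrho(z)$. Then
$$
s_1^{M^{2m+1}}=s_{m+1}^M<-\varrho(z)\le|\log\delta(z)|^{-1/N},
$$
so $m\gtrsim\log\log|\log\delta(z)|$. Any curve from $w_0=z_0$ to $z$, of Bergman length
$\ell$ say, passes in order through points $w_1,\dots,w_m$ with
$-\varrho(w_j)=2s_j^M$. Write $p_j=|k_{w_j}|^2$. Each of $p_1,\dots,p_m$ is bounded
pointwise by $p_0+\sum_{i=1}^m|p_i-p_{i-1}|$. Since the shells are disjoint,
\eqref{eq:shell} and \eqref{eq:lip} give
$$
\frac{c_0m}2\le\sum_{j=1}^m\int_{S_j}p_j\dl
\le1+\sum_{i=1}^m\|p_i-p_{i-1}\|_1\le1+2\ell.
$$
Taking the infimum over all curves, we obtain \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
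Since $\Omega$ is bounded and pseudoconvex, the Bergman metrics of $\Omega$ and
$\Omega\cap D$ are comparable on $\Omega\cap D'$ by the localization principle
\cite{DFH}. Apply Theorem \ref{th:main} to $\Omega\cap D$, and note that
$\delta_{\Omega\cap D}\le\delta_\Omega$.
\end{proof}

\section{Proof of Theorem \ref{th:example}}

We first take $n=1$ and write $z=x+iy$. Consider the comb
$$
G=\{0<x<3,\ 0<y<1\}\setminus\bigcup_{k\ge1}\{x\ge1,\ y=2^{-k}\},
$$
with base point $z_0=(1+i)/2$ and teeth $T_k=\{1<x<3,\ 2^{-k}<y<2^{1-k}\}$. Let $c_k$
be the center of $T_k$. Our domain is
$$
\Omega=G\setminus\bigcup_{k\ge1}\overline B(c_k,r_k),\qquad0<r_k<2^{-k-3}.
$$
Removing very small discs is a familiar way to produce examples in Bergman theory (see,
e.g., \cite{Zwonek}). We show that (2) holds if the radii are small enough, while (1)
holds for any radii.

\medskip
{\it Step 1. Choice of the radii.}
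Start with $G_0=G\setminus\{c_1,c_2,\dots\}$ and $Q_0=\emptyset$. We choose inductively
radii $r_k$ and compact subsets $Q_k$ of the domains
$G_k=G_{k-1}\setminus\overline B(c_k,r_k)$.

The point $c_k$ is an isolated boundary point of $G_{k-1}$, so it is removable for
square integrable holomorphic functions. Hence the Bergman metric of $G_{k-1}$ extends
smoothly across $c_k$. Follow a fixed smooth curve from $z_0$ to $c_k$ and stop just
before its end. This gives a curve $\gamma_k\subset G_{k-1}$ from $z_0$ to a point
$a_k$, with $0<|a_k-c_k|<e^{-3k}$, whose length in the Bergman metric of $G_{k-1}$
satisfies
\begin{equation}\label{eq:short}
\operatorname{length}(\gamma_k)<\tfrac1k\log\log\bigl|\log|a_k-c_k|\bigr|.
\end{equation}

For a bounded planar domain $W$, let $K_W$ be the Bergman kernel on the diagonal and
$b_W|dz|$ the Bergman metric. By their extremal characterizations, $K_W$ and $K_Wb_W^2$
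decrease as $W$ increases. By Ramadanov's theorem \cite{Ramadanov}, both converge
locally uniformly to the corresponding functions of $G_{k-1}$ along an increasing
exhaustion of $G_{k-1}$ by subdomains. So there is a compact set $Q_k\subset G_{k-1}$,
containing $Q_{k-1}\cup\gamma_k$, such that \eqref{eq:short} holds in the Bergman
metric of every domain $W$ with $Q_k\subset W\subset G_{k-1}$. Choose $r_k$ so small
that $\overline B(c_k,r_k)$ misses $Q_k$.

The sets $Q_k$ increase, so $Q_k\subset\bigcap_jG_j=\Omega\subset G_{k-1}$. Thus
\eqref{eq:short} holds in $\Omega$ for all $k$. Since $\delta(a_k)\le|a_k-c_k|$, this
proves (2).

\medskip
{\it Step 2. The local indices.}
Let $I_k$ be the open vertical segment of length $r_k^2$ centered at $c_k-1$, the
midpoint of the left side of $T_k$. The open sets
$$
D_1=\{x<3/2\},\qquad D_2=\{x\ne1\}\cup\bigcup_{k\ge1}I_k
$$
cover $\mathbb C$. Each of $G\cap D_1$ and $G\cap D_2$ is a simply connected domain
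containing $B(z_0,1/2)$. Let $U$ be either of them, let $\phi$ map $U$ conformally onto
the unit disc $\mathbb D$ with $\phi(z_0)=0$, and put $F=\phi^{-1}$. Then
$|F'(0)|\ge1/2$ by the Schwarz lemma, and Koebe's one-quarter and distortion theorems
give
$$
\delta_U(F(\zeta))\ge\tfrac14(1-|\zeta|^2)|F'(\zeta)|\ge\tfrac1{32}(1-|\zeta|)^2.
$$
So the continuous subharmonic function $v=|\phi|-1\ge-1$ satisfies
$0<-v\le6\sqrt{\delta_U}$. As $\Omega\cap D_1=G\cap D_1$, this proves (1) for $i=1$.

Now let $U=G\cap D_2$ and $W=\Omega\cap D_2=U\setminus\bigcup_k\overline B(c_k,r_k)$,
which is a domain. On $I_k$ we have $\delta_U\le r_k^2$, hence $|\phi|\ge1-6r_k>0$. On
the rest of $\partial T_k$ the function $|\phi|$ tends to $1$. The maximum principle
for $1/\phi$ gives $-v\le6r_k$ on $T_k$. Define
$$
\rho=\max\left\{v,\ \log\frac{r_k}{|z-c_k|}\right\}\ \text{ on }W\cap T_k,
\qquad\rho=v\ \text{ elsewhere in }W.
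$$
We have $\rho=v$ outside the discs $B(c_k,er_k)\Subset T_k$, so $\rho$ is continuous,
negative and subharmonic on $W$.

Let $z\in W$. If $\delta_W(z)=\delta_U(z)$, then $-\rho(z)\le6\sqrt{\delta_W(z)}$.
Otherwise $\delta_W(z)=|z-c_k|-r_k$ for some $k$. The shortest segment from $z$ to
$\overline B(c_k,r_k)$ then lies in $U$ and has length at most $1/2$, so $z\in T_k$.
Therefore
$$
-\rho(z)\le\min\left\{6r_k,\ \frac{\delta_W(z)}{r_k}\right\}\le\sqrt{6\,\delta_W(z)}.
$$
Thus $-\rho\le6\sqrt{\delta_W}$ on $W$, which proves (1) for $i=2$.

\medskip
{\it Step 3. Higher dimensions.}
Take the pseudoconvex domain $\Omega\times\mathbb D^{n-1}$, the open sets
$D_i\times\mathbb C^{n-1}$, and the points $(z_0,0)$ and $(a_k,0)$. The Bergman metric
of the product restricts on $\Omega\times\{0\}$ to that of $\Omega$, so (2) persists.
If $\rho_i$ denotes the function found in Step 2 for $\Omega\cap D_i$, then
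$\max\{\rho_i(z_1),|z_2|-1,\dots,|z_n|-1\}$ obeys the same square root bound on
$(\Omega\cap D_i)\times\mathbb D^{n-1}$. This gives (1). \qed

\end{document}
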